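\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmU}{Universality Theorem}
\newtheorem*{thmD}{Undecidability Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Rto{\R^{2,1}}
\newcommand\Ht{\mathsf{H}^2}
\newcommand\SOto{\mathsf{SO}(2,1)^0}
\newcommand\GL{\mathsf{GL}}
\newcommand\bB{\mathsf{B}}
\newcommand\vV{\mathsf{V}}
\newcommand\mM{\mathsf{M}}
\newcommand\zZ{\mathsf{Z}}
\newcommand\uu{\mathsf{u}}
\newcommand\vv{\mathsf{v}}
\newcommand\xx{\mathsf{x}}
\newcommand\XX{\mathsf{X}}
\newcommand\ee{\mathsf{e}}
\newcommand\Pol{\mathcal{P}}
\newcommand\Dom{\mathcal{D}}
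\newcommand\Hull{\mathcal{H}}
\newcommand\h{H^1(\Gamma_0,\vV)}

\begin{document}

\title[Universality for proper affine actions]
{Universality for proper affine actions of Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0\subset\SOto$ be a Schottky group of rank at least four.
When $\vV$ is an irreducible representation of $\SOto$, the proper affine
deformations of $\Gamma_0$ form, up to sign, an open convex cone in $\h$.
We determine what can happen for general $\Gamma_0$-modules. For every $d$
we construct a module $\vV$, virtually an iterated extension of copies of
$\Rto$ and $\R$, such that the $d$-dimensional affine slices of the set of
proper deformations are exactly the $F_{\sigma\delta}$ subsets of $\R^d$.
No other slices occur for any module. The same construction shows that
properness of an integral affine action is undecidable, even when the
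linear part is a fixed representation of a Schottky group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete affine manifold is the quotient of $\R^n$ by a group of affine
transformations acting freely and properly. To classify these manifolds one
must be able to tell which affine actions are proper. Milnor~\cite{Milnor}
asked whether a nonabelian free group can act properly, and
Margulis~\cite{Margulis} showed that it can, already on $\R^3$.
Drumm~\cite{Drumm} then constructed proper actions whose linear part is an
arbitrary Schottky group $\Gamma_0\subset\SOto$.

Fix a finite-dimensional real $\Gamma_0$-module $\vV$. Up to translation,
an affine action with this linear part is given by a class $[\uu]\in\h$.
Call the class \emph{proper} if the action is. Goldman, Labourie and
Margulis~\cite{GLM} found the proper classes when $\vV$ is an irreducible
representation of $\SOto$. They constructed a continuous function
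$\Psi(\mu,[\uu])$, where $\mu$ ranges over the compact space of geodesic
currents, and proved that $[\uu]$ is proper exactly when
$\Psi(\cdot,[\uu])$ has no zero. The proper classes therefore form two
opposite open convex cones, possibly empty.

This picture has been refined and extended in several directions.
Danciger--Gu\'eritaud--Kassel~\cite{DGKarc} parametrized the cone for
$\vV=\Rto$ by weighted arc systems. Ghosh--Treib~\cite{GhoshTreib}
extended the criterion to Anosov subgroups of $\mathsf{SO}(n+1,n)$, and
Choi~\cite{Choi} studied openness in the presence of parabolic elements.
Proper actions with other linear parts, and of other groups, were
constructed in~\cite{AMS,Smilga,DGKcox,BCS}; see~\cite{DDGS} for a survey.
The irreducibility assumed in~\cite{GLM} is not forced by the geometry,
since the linear holonomy of a complete affine manifold need not even be
completely reducible. It is therefore natural to ask what the set of proper
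classes looks like for a general module, and which criterion describes it.

There is one formal restriction. Recall that a set is $F_{\sigma\delta}$
if it is a countable intersection of countable unions of closed sets. The
definition of a proper action exhibits the proper classes as such a set
(Lemma~\ref{lem:borel}). Our main result is that, on affine slices, nothing
more is true.

\begin{thmU}
Let $\Gamma_0\subset\SOto$ be a Schottky group of rank at least four, and
let $d\ge1$. There exist a finite-dimensional $\Gamma_0$-module $\vV$ and a
linear injection
\begin{equation*}
\R^d\xrightarrow{\ \iota\ }\h
\end{equation*}
such that the following conditions on a subset $S\subset\R^d$ are
equivalent:
\begin{itemize}
\item $S$ is an $F_{\sigma\delta}$ set;
\item $S=\{t\in\R^d\mid [\uu]+\iota(t)\text{ is proper}\}$ for some
$[\uu]\in\h$.
\end{itemize}
The class $[\uu]$ can be chosen so that all the actions $[\uu]+\iota(t)$
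are free. On a subgroup of finite index in $\Gamma_0$, every composition
factor of $\vV$ is either $\Rto$ or trivial.
\end{thmU}

Neither $\vV$ nor $\iota$ depends on $S$. For example, a single space $\h$
contains three parallel lines on which the proper classes form,
respectively, the rational numbers, the irrational numbers and a Cantor
set. Since some $F_{\sigma\delta}$ sets are not $G_\delta$, no criterion
of the form given in~\cite{GLM} holds for this module:

\begin{corollary*}
For $\vV$ as above, there is no continuous function
$\Psi\colon X\times\h\to\R$, with $X$ compact or $\sigma$-compact, such
that $[\uu]$ is proper exactly when $\Psi(\cdot,[\uu])$ has no zero.
\end{corollary*}

\noindent
Indeed such a function would make the set of proper classes a $G_\delta$.
Our second result excludes every algorithmic criterion.

\begin{thmD}
There exist a Schottky group $\Gamma_0$ of rank four and a faithful
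representation $\Gamma_0\to\GL(n,\Z)$ for which no algorithm decides, given
four vectors in $\Z^n$, whether the affine action with this linear part,
and with these vectors as the translational parts of the generators, is
proper.
\end{thmD}

Thus the classification begun in dimension three has no effective extension
to all dimensions, even for free groups with Fuchsian composition factors.
The examples have large dimension and noncompact quotients. We do not treat
ranks two and three, and we obtain nothing on Auslander's conjecture for
compact quotients, the central open problem of the subject.

Here is an outline of the construction. An infinitesimal \emph{strip
deformation} of a hyperbolic surface, introduced by Thurston~\cite{Thurston}
and developed in~\cite{DGKarc}, assigns a width to each of a collection of
disjoint arcs. The Margulis invariant of a closed geodesic is then a
positively weighted sum of the widths of the arcs that it crosses. We let
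$\Gamma_0$ act also on a Euclidean space $\R^k$, preserving $\Z^k$, and we
let the widths depend on a point of $\R^k$. A word in the generators
describes a walk in $\R^k$, and its Margulis invariant samples the widths
along this walk.

Two of the generators move the walk. A third evaluates a given polynomial
map $P$. The starting point of the walk is an arbitrary real point, so a
fourth generator is needed to hold the walk extremely close to $\Z^k$. The
result is a cocycle $\uu_P$ depending affinely on $P$. When $P$ is a
nonnegative real-valued polynomial,
\begin{equation*}
[\uu_P]\text{ is proper}\quad\Longleftrightarrow\quad
P(m)\to\infty\text{ as }m\to\infty\text{ in }\Z^k .
\end{equation*}
Undecidability follows from the negative solution of Hilbert's tenth
problem. For universality, we store a description of $S$ in the continued
fraction of one real number appearing in $P$.

That properness need not be an open condition is known, already for abelian
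groups (Kobayashi--Nasrin~\cite{KobayashiNasrin}). The name of our main
theorem refers to the universality theorems of Mn\"ev~\cite{Mnev} and
Kapovich--Millson~\cite{KapovichMillson}. Those concern the equations
defining a moduli space. Here the ambient space is a vector space, and all
the complexity comes from the condition of properness.

In \S\ref{sec:hyp} we estimate the vectors attached to the walls of a
Schottky group. In \S\ref{sec:aff} we define strips of variable width and
prove a properness criterion for them. The cocycle $\uu_P$ is constructed
in \S\ref{sec:poly}. We give a sufficient condition for its nonproperness
in \S\ref{sec:nonproper} and a necessary one in \S\ref{sec:proper}. Both
theorems are deduced in \S\ref{sec:final}.

\section*{Notation and Terminology}

Write $\N=\{0,1,2,\dots\}$. Every finite-dimensional real vector space
carries a fixed norm $|\cdot|$. On $\R^k$ this is the norm of the standard
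inner product $x\cdot y$. The letter $C$ denotes a positive constant whose
value may change from line to line. When we consider a sequence, $C$ is
independent of the term of the sequence, and we usually omit the index.

An affine action of a discrete group is \emph{proper} if each compact set
meets only finitely many of its translates. Call a sequence of group
elements $\gamma_n$ \emph{returning} if there is a bounded sequence of
points $y_n$ such that $\gamma_ny_n$ is bounded. An action fails to be
proper exactly when there is a returning sequence of distinct elements.

\section{Hyperbolic geometry}\label{sec:hyp}

Let $\bB$ be the Lorentzian inner product on $\Rto$. We realize $\Ht$ as
one sheet of the hyperboloid $\bB(\vv,\vv)=-1$, and we orient it. Points
and tangent vectors of $\Ht$ are thus vectors in $\Rto$. A \emph{Schottky
group} is a nonabelian free convex cocompact subgroup
$\Gamma_0\subset\SOto$.

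\subsection{Walls}\label{sec:walls}
Cut the convex core of $\Gamma_0\backslash\Ht$ into a disc along disjoint
geodesic arcs orthogonal to its boundary, and extend these arcs to complete
geodesics. This gives a free basis $g_1,\dots,g_r$ of $\Gamma_0$ and a
closed fundamental domain $\Dom\subset\Ht$, bounded by the $2r$ pairwise
ultraparallel geodesics
\begin{equation*}
W_i:=\Dom\cap g_i\Dom \qquad\text{and}\qquad g_i^{-1}W_i .
\end{equation*}
The translates of the $W_i$ are the \emph{walls}. They correspond to the
edges of the Cayley tree of $\Gamma_0$.

Fix $o$ in the interior of $\Dom$, and let $\Hull$ be the closed convex
hull of $\Gamma_0o$. By convex cocompactness $\Hull\cap\Dom$ is compact.
Let $\Delta$ be its diameter. Choose $\delta>0$ so that distinct walls are
at distance at least $\delta$ from each other, and every wall is at
distance at least $\delta$ from $\Gamma_0 o$.

Let $\gamma=g_{i_1}^{\epsilon_1}\cdots g_{i_L}^{\epsilon_L}$ be a nonempty
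reduced word, with $\epsilon_j=\pm1$. Let $\gamma_{[j]}$ be the product of
its first $j$ letters, and put
\begin{equation*}
\eta_j:=\begin{cases}\gamma_{[j-1]}&\text{if }\epsilon_j=1,\\
\gamma_{[j]}&\text{if }\epsilon_j=-1.\end{cases}
\end{equation*}
Let $T=d(o,\gamma o)$, and let
\begin{equation*}
c(t)=\cosh(t)\,o+\sinh(t)\,\tau,\qquad 0\le t\le T,
\end{equation*}
be the geodesic from $o$ to $\gamma o$. It crosses exactly the walls
$\eta_jW_{i_j}$, at times $T_1<\dots<T_L$. Put $T_0=0$ and $T_{L+1}=T$.
Each arc $c([T_j,T_{j+1}])$ lies in a translate of $\Hull\cap\Dom$, so
\begin{equation}\label{eq:times}
\delta\le T_{j+1}-T_j\le\Delta\qquad(0\le j\le L).
\end{equation}

Let $\nu$ be the unit vector normal to $c$ and pointing to its left. It is
the same vector of $\Rto$ at every point of $c$. Put $\ee_\pm=o\pm\tau$.
Then $\nu$ is $\bB$-orthogonal to $\ee_\pm$, and
\begin{equation}\label{eq:null}
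c(t)\pm c'(t)=e^{\pm t}\ee_\pm .
\end{equation}
Since $\gamma^{-1}$ takes the frame $(c'(T),\nu)$ at $\gamma o$ to an
orthonormal frame at $o$, the vectors
\begin{equation}\label{eq:bounded}
\nu,\qquad \ee_-,\qquad \gamma^{-1}\nu,\qquad \gamma^{-1}(e^T\ee_+)
\end{equation}
are bounded independently of $\gamma$.

\subsection{The vectors attached to walls}
The positivity in the next lemma is the basic property of strip
deformations; compare~\cite{Thurston,DGKarc}.

\begin{lemma}\label{lem:walls}
There are vectors $\xx_1,\dots,\xx_r\in\Z^3\subset\Rto$ and a constant
$\kappa\ge1$ with the following property. For every reduced word as above,
the vectors $\XX_j:=\epsilon_j\eta_j\xx_{i_j}$ have the form
\begin{equation}\label{eq:X}
\XX_j=w_j\,\nu+a_j^+e^{T_j}\ee_++a_j^-e^{-T_j}\ee_-,
\end{equation}
where $\kappa^{-1}\le w_j\le\kappa$ and $|a_j^\pm|\le\kappa$.
\end{lemma}

\begin{proof}
First ignore integrality. Let $\xx_i$ be a unit tangent vector to $W_i$ at
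a point of $W_i\cap\Hull$, pointing to the left of a path which crosses
from $\Dom$ to $g_i\Dom$. Then $\XX_j$ is tangent to the $j$th wall and
points to the left of $c$. Its base point is at some signed distance $s$
from $c(T_j)$, with $|s|\le\Delta$. If $\vartheta\in(0,\pi)$ is the angle
of crossing, then
\begin{equation*}
\XX_j=\sinh(s)\,c(T_j)+\cosh(s)\big(\cos(\vartheta)\,c'(T_j)
+\sin(\vartheta)\,\nu\big).
\end{equation*}
By \eqref{eq:null} this has the form \eqref{eq:X}, with bounded
coefficients and $w_j=\cosh(s)\sin(\vartheta)$. The point $c(T_{j+1})$ is
at distance at least $\delta$ from the $j$th wall. Hence
\begin{equation*}
\sinh(\delta)\le\sinh(T_{j+1}-T_j)\sin(\vartheta)
\le\sinh(\Delta)\sin(\vartheta),
\end{equation*}
which bounds $w_j$ from below.

The bases $\eta_j^{-1}\big(c(T_j),c'(T_j),\nu\big)$ lie in a compact set of
bases of $\Rto$. So the conclusion persists, with a larger $\kappa$, if
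each $\xx_i$ is replaced by a nearby rational vector and then by a positive
integer multiple.
\end{proof}

We call $w_j$ the \emph{weight} of the $j$th letter. It depends on the
whole word $\gamma$.

\section{Affine geometry}\label{sec:aff}

\subsection{Affine deformations}
Let $\vV$ be a $\Gamma_0$-module. A cocycle $\uu\in Z^1(\Gamma_0,\vV)$
defines the affine action $\vv\mapsto\gamma\vv+\uu(\gamma)$. Since
$\Gamma_0$ is free, the values $\uu(g_i)$ may be prescribed arbitrarily.
Cohomologous cocycles give actions which are conjugate by a translation.

\begin{lemma}\label{lem:borel}
For any finite-dimensional module $\vV$, the proper classes form an
$F_{\sigma\delta}$ subset of $\h$.
\end{lemma}

\begin{proof}
Identify $\h$ with a linear space of cocycles. Let $F(R,\gamma)$ be the set
of classes for which the open ball of radius $R$ about $0$ is disjoint from
its image under $\gamma$. This set is closed. The set of proper classes is
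\begin{equation*}
\bigcap_{R\ge1}\ \bigcup_{L\ge1}\ \bigcap_{|\gamma|\ge L}F(R,\gamma),
\end{equation*}
where $R,L$ are integers and $|\gamma|$ is the word length.
\end{proof}

\subsection{Strips of variable width}\label{sec:strips}
Suppose that $\Gamma_0$ acts on $\R^k$ by Euclidean isometries. Let $\Pol$
be the space of real polynomials on $\R^k$ of degree at most $2N$, where
$N\ge1$. It is a $\Gamma_0$-module under $(\gamma F)(x)=F(\gamma^{-1}x)$,
and
\begin{equation}\label{eq:growth}
|\gamma F|\le C(1+|\gamma(0)|)^{2N}|F| .
\end{equation}
Let $\mM$ be a direct sum of finitely many copies of $\Pol$. Let $\Lambda$
be a vector space with trivial action, and put $\zZ=\R^k\times\Lambda$.

Choose affine maps $f_1,\dots,f_r\colon\zZ\to\mM$, which we call
\emph{widths}. They define an affine action of $\Gamma_0$ on
$\zZ\times(\Rto\otimes\mM)$ by
\begin{equation}\label{eq:action}
g_i(\zeta,\vv):=\big(g_i\zeta,\ g_i\vv+\xx_i\otimes f_i(g_i\zeta)\big).
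\end{equation}
Here $\Gamma_0$ acts on both factors of the tensor product. A general
element acts by
\begin{equation*}
\gamma(\gamma^{-1}\zeta,\vv)=\big(\zeta,\ \gamma\vv+U(\gamma,\zeta)\big),
\end{equation*}
where $U(\gamma\gamma',\zeta)=U(\gamma,\zeta)
+\gamma\,U(\gamma',\gamma^{-1}\zeta)$ and
\begin{equation*}
U(g_i,\zeta)=\xx_i\otimes f_i(\zeta),\qquad
U(g_i^{-1},\zeta)=-g_i^{-1}\big(\xx_i\otimes f_i(g_i\zeta)\big).
\end{equation*}
In the notation of \S\ref{sec:hyp}, it follows that
\begin{equation}\label{eq:U}
U(\gamma,\zeta)=\sum_{j=1}^L\XX_j\otimes F_j,
\qquad F_j:=\eta_j\,f_{i_j}(\eta_j^{-1}\zeta)\in\mM .
\end{equation}

\subsection{A Margulis invariant}
Define
\begin{equation}\label{eq:alpha}
\alpha(\gamma,\zeta):=\sum_{j=1}^L w_jF_j\ \in\mM .
\end{equation}
This is the component of $U(\gamma,\zeta)$ along $\nu$. It is a version of
Margulis's invariant~\cite{Margulis} in which the segment $[o,\gamma o]$
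replaces the axis of $\gamma$.

\begin{proposition}\label{prop:criterion}
A sequence of nontrivial elements $\gamma$ is returning for the action
\eqref{eq:action} if and only if there are points $\zeta\in\zZ$ such that
the three sequences $\zeta$, $\gamma^{-1}\zeta$ and $\alpha(\gamma,\zeta)$
are bounded.
\end{proposition}

\begin{proof}
If $\zeta$ and $\gamma^{-1}\zeta$ are bounded, then so is
$|\gamma(0)|=|\gamma^{-1}(0)|$. By \eqref{eq:growth}, the operators
$\gamma^{\pm1}$ on $\mM$ are then bounded. We use this in both directions.

Suppose that $(\gamma^{-1}\zeta,\vv)$ and its image
$(\zeta,\gamma\vv+U(\gamma,\zeta))$ are bounded. For $\xx\in\Rto$, let
$\bB_\xx\colon\Rto\otimes\mM\to\mM$ be contraction with $\bB(\xx,\cdot)$.
Then
\begin{equation*}
\alpha(\gamma,\zeta)=\bB_\nu\big(\gamma\vv+U(\gamma,\zeta)\big)
-\gamma\,\bB_{\gamma^{-1}\nu}(\vv),
\end{equation*}
which is bounded by \eqref{eq:bounded}.

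Conversely, suppose that the three sequences are bounded. The words
$\eta_j$ and $\eta_j^{-1}\gamma$ have lengths at most $j$ and $L+1-j$.
Since $\gamma(0)$ is bounded,
\begin{equation*}
|\eta_j(0)|\le C\min(j,L+1-j).
\end{equation*}
The same bound holds for $|\eta_j^{-1}\zeta|$. Therefore
\begin{equation}\label{eq:Fj}
|F_j|\le C\min(j,L+1-j)^{2N+1}.
\end{equation}
By \eqref{eq:X} and \eqref{eq:U},
\begin{equation*}
U(\gamma,\zeta)=\nu\otimes\alpha(\gamma,\zeta)
+e^T\ee_+\otimes\beta_++\ee_-\otimes\beta_-,
\end{equation*}
where
\begin{equation*}
\beta_+=\sum_j a_j^+e^{T_j-T}F_j,\qquad
\beta_-=\sum_j a_j^-e^{-T_j}F_j .
\end{equation*}
By \eqref{eq:times} we have $T_j\ge\delta j$ and
$T-T_j\ge\delta(L+1-j)$. So \eqref{eq:Fj} shows that $\beta_\pm$ are
bounded. Put $\vv=-\gamma^{-1}(e^T\ee_+\otimes\beta_+)$. By
\eqref{eq:bounded}, both $\vv$ and
\begin{equation*}
\gamma\vv+U(\gamma,\zeta)
=\nu\otimes\alpha(\gamma,\zeta)+\ee_-\otimes\beta_-
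\end{equation*}
are bounded.
\end{proof}

\section{Deformations associated to polynomials}\label{sec:poly}

From now on $\Gamma_0$ has rank $r\ge4$. Fix positive integers $k,N,s$. We
associate an affine action to every polynomial map $P\in\Pol^s$.

\subsection{The widths}
Let $g_3$ act on $\R^k$ as translation by the first basis vector, and let
$g_4$ permute the coordinates cyclically. Let all other generators act
trivially. This action preserves $\Z^k$. For each $m\in\Z^k$ there is a
reduced word $\sigma$ in $g_3,g_4$ with
\begin{equation}\label{eq:sigma}
\sigma^{-1}(0)=m,\qquad |\sigma|\le C(1+|m|).
\end{equation}

Let $\Pol_0\subset\Pol$ consist of the polynomials vanishing at $0$. For
$z\in\R^k$, define $\ell_z,\omega\in\Pol$ by
\begin{equation*}
\ell_z(x):=z\cdot x,\qquad \omega(x):=(1+|x|^2)^N .
\end{equation*}
Take
\begin{equation*}
\mM:=\Pol\oplus\Pol^{3+s},\qquad \Lambda:=\R^2\times\Pol_0^{3+s}.
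\end{equation*}
Write points of $\zZ$ as $\zeta=(z,\lambda_1,\lambda_2,\mu)$, with
$z\in\R^k$ and $\mu\in\Pol_0^{3+s}$. The widths are
\begin{equation}\label{eq:widths}
\begin{aligned}
f_1(\zeta)&:=\big(\ell_z\,;\ \mu+(0,\,1,\,-\lambda_2,\,0)\big),\\
f_2(\zeta)&:=\big(0\,;\ (1,\,1-\lambda_1\omega,\,\omega,\,P)\big),\\
f_i(\zeta)&:=\big(0\,;\ (0,\,1,\,0,\,0)\big)\qquad(i\ge3).
\end{aligned}
\end{equation}
Numbers are regarded as constant polynomials, and the last entry of each
quadruple lies in $\Pol^s$. Each $f_i$ is an affine function of $\zeta$.

The entry $\ell_z$ will force $z$ to be close to $\Z^k$. The coordinates
$\lambda_1,\lambda_2$ allow us to impose inequalities between sums of
weights. The coordinate $\mu$ will absorb the nonconstant terms of the
polynomial $\alpha(\gamma,\zeta)$.

\subsection{The cohomology classes}
The map $P$ occurs only in the constant term of $f_2$. So the linear part
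of the action \eqref{eq:action} does not depend on $P$. It is a
$\Gamma_0$-module
\begin{equation*}
\vV=\vV(k,N,s),
\end{equation*}
with submodule $\Rto\otimes\mM$ and quotient $\R^k\oplus\Lambda$. The
elements acting on $\R^k$ by translations form a subgroup of finite index.
They act unipotently on $\mM$ and trivially on the quotient, so on this
subgroup the composition factors of $\vV$ are $\Rto$ and $\R$. The constant
polynomials give a submodule $\Rto$, so $\vV$ is faithful.

Denote the translational part of the action by
$\uu_P\in Z^1(\Gamma_0,\vV)$.

\begin{lemma}\label{lem:injective}
The map $\Pol^s\to\h$, $P\mapsto[\uu_P]$, is affine and injective.
\end{lemma}

\begin{proof}
The cocycle $\uu_P-\uu_{P'}$ vanishes on all generators except $g_2$, where
its value is $\xx_2\otimes\big(0;(0,0,0,P-P')\big)$. So the map is affine.

Suppose that this cocycle is the coboundary of $(\zeta,\vv)\in\vV$. Since
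$f_3$ and $f_4$ are constant, $\vv\in\Rto\otimes\mM$ is fixed by $g_3$ and
$g_4$. These elements are hyperbolic on $\Rto$, and their eigenvalues on
$\mM$ have modulus one. Hence $\vv\in l\otimes\mM$ whenever $l\subset\Rto$
is the fixed line of $g_3$ or of $g_4$. The two lines are distinct, so
$\vv=0$. The value of the coboundary on $g_2$ is then
$\pm\xx_2\otimes\big(0;(0,\lambda_1\omega,0,0)\big)$. Thus $P=P'$.
\end{proof}

\section{Nonproper deformations}\label{sec:nonproper}

\begin{proposition}\label{prop:nonproper}
If $P$ is bounded on an infinite subset of $\Z^k$, then $[\uu_P]$ is not
proper.
\end{proposition}

\begin{proof}
Take a sequence of nonzero $m\in\Z^k$ with $|m|\to\infty$ and $P(m)$
bounded. Choose $\sigma$ as in \eqref{eq:sigma}, and put
\begin{equation*}
n:=\omega(m),\qquad \gamma:=g_1^{\,n}\,\sigma\,g_2\,\sigma^{-1}.
\end{equation*}
This word is reduced, its length lies between $n$ and $Cn$, and it acts
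trivially on $\zZ$. We show that the sequence $\gamma$ is returning.

Let $w$ be the weight of the letter $g_2$. Let $A$ be the total weight of
the letters $g_1$, and $A'$ the total weight of all letters. By
Lemma~\ref{lem:walls}, the numbers $w$, $A/n$ and $A'/n$ are bounded above
and bounded away from $0$. So
\begin{equation*}
\lambda_1:=\frac{A'}{wn},\qquad \lambda_2:=\frac{wn}{A}
\end{equation*}
are bounded. Consider $\zeta=(0,\lambda_1,\lambda_2,\mu)$, with $\mu$ still
to be chosen. Since $g_1$ acts trivially on $\zZ$ and on $\mM$, formulas
\eqref{eq:alpha} and \eqref{eq:widths} give
\begin{equation*}
\alpha(\gamma,\zeta)=(0\,;\,A\mu+G),
\end{equation*}
where
\begin{equation*}
G:=\big(w,\ A'-\lambda_1w\,\sigma\omega,\ w\,\sigma\omega-\lambda_2A,\
w\,\sigma P\big)\in\Pol^{3+s}.
\end{equation*}
We have $(\sigma\omega)(0)=n$ and $(\sigma P)(0)=P(m)$. Therefore
\begin{equation*}
G(0)=\big(w,0,0,wP(m)\big)
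\end{equation*}
is bounded. Moreover $|G|\le Cn$ by \eqref{eq:growth}, because
$|\sigma(0)|=|m|$. It follows that
\begin{equation*}
\mu:=-\frac{G-G(0)}{A}\in\Pol_0^{3+s}
\end{equation*}
is bounded. With this choice $\zeta=\gamma^{-1}\zeta$ and
$\alpha(\gamma,\zeta)=(0;G(0))$ are bounded. Now apply
Proposition~\ref{prop:criterion}.
\end{proof}

\section{Proper deformations}\label{sec:proper}

We now show that every failure of properness comes from values of $P$ at
integer points. The constant $\kappa$ is that of Lemma~\ref{lem:walls}.

\begin{proposition}\label{prop:proper}
Suppose that $[\uu_P]$ is not proper. Then there is a sequence of finite
families $(w_j,m_j)_{j\in J}$ in $[\kappa^{-1},\kappa]\times\Z^k$ such that
\begin{equation*}
\#J\le C,\qquad \Big|\sum_{j\in J}w_jP(m_j)\Big|\le C,\qquad
\max_{j\in J}|m_j|\longrightarrow\infty .
\end{equation*}
\end{proposition}

\begin{proof}
Take a returning sequence of distinct nontrivial elements $\gamma$. Their
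lengths $L$ tend to infinity. Let $\zeta=(z,\lambda_1,\lambda_2,\mu)$ be
given by Proposition~\ref{prop:criterion}. Put
\begin{equation*}
J_i:=\{j\mid i_j=i\},\qquad z_j:=\eta_j^{-1}(z).
\end{equation*}
The value at $z$ of the polynomial $\eta_jF$ is $F(z_j)$. Since $z$ and
$\alpha(\gamma,\zeta)$ are bounded, so are the value and the gradient at
$z$ of each component of $\alpha(\gamma,\zeta)$.

\smallskip\noindent\emph{The first component.}
Since $\eta_j$ is an isometry, this component is the function
\begin{equation*}
x\longmapsto\sum_{j\in J_1}w_j\,\big(z-\eta_j(0)\big)\cdot
\big(x-\eta_j(0)\big),
\end{equation*}
and $|z-\eta_j(0)|=|z_j|$. Its value and its gradient at $z$ give
\begin{equation*}
\sum_{j\in J_1}w_j|z_j|^2\le C,\qquad
\Big|\sum_{j\in J_1}w_j\big(z-\eta_j(0)\big)\Big|\le C .
\end{equation*}
By the first inequality, the $z_j$ with $j\in J_1$ are bounded, and at most
$C$ of them satisfy $|z_j|\ge\frac12$. For all the others, $\eta_j(0)$ is
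the unique point of $\Z^k$ at distance less than $\frac12$ from $z$. Their
terms in the second sum are thus positive multiples of a single vector, and
cannot cancel. We conclude that
\begin{equation}\label{eq:anchor}
\sum_{j\in J_1}|z_j|\le C .
\end{equation}

\smallskip\noindent\emph{The other components.}
Since $\mu$ is bounded and $\mu(0)=0$, inequality \eqref{eq:anchor} shows
that $\sum_{j\in J_1}w_j\mu(z_j)$ is bounded. Put
\begin{equation*}
\Omega:=\sum_{j\in J_2}w_j\,\omega(z_j).
\end{equation*}
Evaluating the remaining components at $z$, we find that the four
quantities
\begin{equation*}
\sum_{j\in J_2}w_j,\qquad \sum_{j=1}^Lw_j-\lambda_1\Omega,\qquad
\Omega-\lambda_2\sum_{j\in J_1}w_j,\qquad \sum_{j\in J_2}w_jP(z_j)
\end{equation*}
are bounded. As $\lambda_1,\lambda_2$ are bounded, the first three give
\begin{equation}\label{eq:counts}
\#J_2\le C,\qquad L\le C(1+\Omega),\qquad \Omega\le C(1+\#J_1).
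\end{equation}

\smallskip\noindent\emph{Rounding.}
Let $\rho\le\sqrt k$ be the distance from $z$ to $\Z^k$. It is also the
distance from every $z_j$ to $\Z^k$. In particular $\rho\le|z_j|$, so
\eqref{eq:anchor} gives $\rho\,\#J_1\le C$. By \eqref{eq:counts},
$\rho\,\Omega\le C$. For $j\in J_2$, let $m_j\in\Z^k$ be a point nearest to
$z_j$. Since $P$ has degree at most $2N$,
\begin{equation*}
|P(m_j)-P(z_j)|\le C\rho\,\omega(z_j).
\end{equation*}
Hence $\sum_{j\in J_2}w_jP(m_j)$ is bounded. Finally $L\to\infty$ implies
$\Omega\to\infty$. Since $\#J_2$ is bounded, this means that
$\max_{j\in J_2}|m_j|\to\infty$. Take $J=J_2$.
\end{proof}

\begin{corollary}\label{cor:free}
For every $P\in\Pol^s$, the action defined by $\uu_P$ is free.
\end{corollary}

\begin{proof}
Suppose that $\gamma\ne1$ fixes a point. After conjugation, $\gamma$ is
cyclically reduced. Its powers form a returning sequence, to which
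\eqref{eq:counts} applies. The first inequality shows that $\gamma$
contains no letter $g_2^{\pm1}$. Then $\Omega=0$, and the second inequality
bounds the lengths of the powers of $\gamma$. This is absurd.
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $s=1$ and $P\ge0$. Then $[\uu_P]$ is proper if and only if
$P(m)\to\infty$ as $m\to\infty$ in $\Z^k$.
\end{corollary}

\begin{proof}
Since $P\ge0$, a bound on $\sum w_jP(m_j)$ bounds each $P(m_j)$. Combine
Propositions~\ref{prop:nonproper} and~\ref{prop:proper}.
\end{proof}

\section{Undecidability and universality}\label{sec:final}

\subsection{Diophantine equations}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Matiyasevich,Davis} in the following form. \emph{There is a
polynomial $Q(a,x_1,\dots,x_{k-1})$ with integer coefficients such that the
set of $a\in\N$ for which $Q(a,\cdot)$ has a zero in $\Z^{k-1}$ is not
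computable.}

\begin{proof}[Proof of the Undecidability Theorem]
The integer matrices in $\SOto$ form a lattice, which contains a Schottky
group $\Gamma_0$ of rank four. For $a\in\N$ and $m\in\R^k$ put
\begin{equation*}
P_a(m):=(1+|m|^2)\,Q(a,m_1,\dots,m_{k-1})^2 .
\end{equation*}
Take $s=1$, and take $N$ so that $2N$ bounds the degrees of all $P_a$. If
$Q(a,\cdot)$ has an integer zero, then $P_a$ vanishes on an infinite subset
of $\Z^k$, since $m_k$ is unconstrained. Otherwise $P_a(m)\ge1+|m|^2$ on
$\Z^k$. By Corollary~\ref{cor:scalar}, the class $[\uu_{P_a}]$ is proper
exactly when $Q(a,\cdot)$ has no integer zero.

Use the monomial bases of $\Pol$ and $\Pol_0$. The vectors $\xx_i$ are
integral, so the generators \eqref{eq:action} and their inverses are
integral affine maps. Their linear parts do not depend on $a$, and their
translational parts are polynomials in $a$ with integer coefficients. An
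algorithm deciding properness would therefore decide whether $Q(a,\cdot)$
has an integer zero.
\end{proof}

\subsection{Borel sets and cubes}
For an integer $n\ge1$ and $c\in\Z^d$, consider the \emph{cube} and its
\emph{double}
\begin{equation*}
K=\{t\in\R^d\mid |nt-c|_\infty\le1\},\qquad
2K=\{t\in\R^d\mid |nt-c|_\infty\le2\}.
\end{equation*}

\begin{lemma}\label{lem:cubes}
Let $S\subset\R^d$ be an $F_{\sigma\delta}$ set. There are cubes $K_h$ and
labels $a_h\in\N$, for $h\ge1$, such that the following conditions on
$t\in\R^d$ are equivalent:
\begin{enumerate}
\item $t\notin S$;
\item for some $a$, infinitely many $h$ satisfy $a_h=a$ and $t\in K_h$;
\item for some $a$, infinitely many $h$ satisfy $a_h=a$ and $t\in2K_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\R^d\setminus S=\bigcup_{a\in\N}\bigcap_{j\ge1}O_{a,j}$, where the
$O_{a,j}$ are open and decrease with $j$. Cover each $O_{a,j}$ by countably
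many cubes whose doubles lie in $O_{a,j}$, so that each point lies in only
finitely many of these doubles. To do so, exhaust $O_{a,j}$ by compact sets
and cover each successive shell by finitely many small cubes. Give these
cubes the label $a$. Add one arbitrary cube with each label, to make the
collection infinite. Enumerate the whole collection, keeping repetitions.

A point of $\bigcap_jO_{a,j}$ lies in a cube from the cover of each
$O_{a,j}$, so (1) implies (2). Clearly (2) implies (3). If (3) holds, then
$t\in O_{a,j}$ for infinitely many $j$, hence for all $j$. This gives (1).
\end{proof}

\subsection{Continued fractions}
Fix $S$, and let $(n_h,c_h)$ be the parameters of the cube $K_h$. Write
$c_h=c_h^+-c_h^-$ with $c_h^\pm\in\N^d$. Choose $R_h\ge1$ so that
$K_1,\dots,K_{h-1}$ lie in the ball of radius $R_h$ about $0$.

Iterating the injection $(x,y)\mapsto(x+y)^2+x+3$ of $\N^2$ into $\N$ gives
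an injective polynomial map $\pi\colon\N^{2d+3}\to\N$ with integer
coefficients. Its value is at least $3$, and at least each of its
arguments. We define
\begin{equation*}
\theta:=[0;b_1,b_2,\dots],\qquad b_h:=\pi(a_h,n_h,c_h^+,c_h^-,x_h).
\end{equation*}
Denote the convergents of $\theta$ by $p_h/q_h$, so that $q_{-1}=0$,
$q_0=1$ and $q_h=b_hq_{h-1}+q_{h-2}$. The integers $x_h$ are chosen
inductively, so large that
\begin{equation}\label{eq:large}
b_h\ge q_{h-1},\qquad b_h\ge h\,n_hR_h .
\end{equation}

We use three standard facts~\cite{Khinchin}. First,
$p_hq_{h-1}-p_{h-1}q_h=\pm1$. Second, $|q_h\theta-p_h|<1/q_{h+1}$, so that
\begin{equation}\label{eq:approx}
|q_h\theta-p_h|\le q_h^{-2}.
\end{equation}
Third, a reduced fraction with $|\theta-p/q|<1/(2q^2)$ is a convergent
(Legendre's theorem).

Consider the following system in the integer unknowns $p,q,p',q',b,a,n,x$
and $c^+,c^-,y\in\Z^d$:
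\begin{equation}\label{eq:system}
\begin{gathered}
a\ge0,\quad n\ge1,\quad c^\pm\in\N^d,\quad x\ge0,\quad
b=\pi(a,n,c^+,c^-,x),\\
(pq'-p'q)^2=1,\qquad 0\le q-bq'\le q'-1,\\
|ny-q(c^+-c^-)|_\infty\le q .
\end{gathered}
\end{equation}
It consists of polynomial equations and polynomial inequalities $F\ge0$.
Replace each inequality by an equation expressing $F$ as the sum of the
squares of four new unknowns. Let $m\in\Z^k$ be the list of all the
unknowns, and let $E(m)$ be the sum of the squares of the polynomials
defining all the equations. By Lagrange's four-square theorem, the integer
zeros of $E$ map onto the solutions of \eqref{eq:system}, with finite
fibers. Both $k$ and $E$ depend only on $d$.

Say that $m\in\Z^k$ has \emph{level} $h\ge1$ if $E(m)=0$ and
$(p,q)=(p_h,q_h)$.

\begin{lemma}\label{lem:levels}
Every integer zero of $E$ has $q\ge3$ and $\gcd(p,q)=1$. Only finitely many
have a given value of $(p,q)$. All points of level $h$ satisfy $a=a_h$, and
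the values of $y$ which occur at level $h$ are exactly the points of
$\Z^d\cap q_hK_h$.
\end{lemma}

\begin{proof}
The second line of \eqref{eq:system} gives $\gcd(p,q)=1$, $q'\ge1$ and
$q\ge bq'\ge3q'$. Given $(p,q)$, it bounds $q'$, $p'$ and $b$. Then $b$
bounds the arguments of $\pi$, and the third line bounds $y$.

Suppose that $(p,q)=(p_h,q_h)$. Then $q'\equiv\pm q_{h-1}\pmod q$. Both
$q'$ and $q_{h-1}$ lie in $[1,q/3]$, so they are equal. Hence
$b=\lfloor q_h/q_{h-1}\rfloor=b_h$, and injectivity of $\pi$ gives
\begin{equation*}
(a,n,c^+,c^-,x)=(a_h,n_h,c_h^+,c_h^-,x_h).
\end{equation*}
Conversely these values, with $p'=p_{h-1}$, satisfy the first two lines.
The third line then says that $y\in q_hK_h$.
\end{proof}

\subsection{Proof of the Universality Theorem}
For $t\in\R^d$, define a polynomial map $P_t\colon\R^k\to\R^{1+d}$ by
\begin{equation*}
P_t(m):=\big(H(m),\ qt-y\big),
\end{equation*}
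where
\begin{equation*}
H(m):=(1+|m|^2)E(m)+q^4(q\theta-p)^2+a^2 .
\end{equation*}
The degree of $P_t$ is bounded in terms of $d$. Choose $N$ accordingly, and
let $\vV=\vV(k,N,1+d)$. By Lemma~\ref{lem:injective},
\begin{equation*}
[\uu_{P_t}]=[\uu_{P_0}]+\iota(t)
\end{equation*}
for a linear injection $\iota$. The module $\vV$ does not depend on $S$.
Neither does $\iota$, since $P_t-P_0=(0,qt)$. The statement on composition
factors was proved in \S\ref{sec:poly}, and freeness is
Corollary~\ref{cor:free}. By Lemma~\ref{lem:borel}, every slice of the set
of proper classes is $F_{\sigma\delta}$. It remains to prove that
\begin{equation*}
[\uu_{P_t}]\text{ is proper}\quad\Longleftrightarrow\quad t\in S .
\end{equation*}

Suppose that $t\notin S$. By Lemma~\ref{lem:cubes}, $t\in K_h$ for
infinitely many $h$ with the same label $a_h$. The cube $q_hK_h$ has side
$2q_h/n_h\ge2$, so it contains a point $y\in\Z^d$ with
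$|q_ht-y|_\infty\le1$. Lemma~\ref{lem:levels} provides a point $m$ of level
$h$ with this value of $y$. By \eqref{eq:approx}, $H(m)\le1+a_h^2$. So
$P_t$ is bounded on an infinite subset of $\Z^k$, and $[\uu_{P_t}]$ is not
proper by Proposition~\ref{prop:nonproper}.

Conversely, suppose that $[\uu_{P_t}]$ is not proper. Let
$(w_j,m_j)_{j\in J}$ be the sequence of families given by
Proposition~\ref{prop:proper}. Since $H\ge0$, there is a constant $C_0$
such that all the $m_j$ lie in
\begin{equation*}
Y:=\{m\in\Z^k\mid H(m)\le C_0\}.
\end{equation*}
As $E$ takes values in $\N$ on $\Z^k$, all but finitely many points of $Y$
are zeros of $E$. These zeros satisfy $|q\theta-p|\le\sqrt{C_0}\,q^{-2}$.
If $q>2\sqrt{C_0}$, then $p/q$ is a convergent by Legendre's theorem. By
Lemma~\ref{lem:levels}, only finitely many of them have
$q\le2\sqrt{C_0}$. Thus, outside a finite set $Y_0$, every point of $Y$ has
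some level $h$, and $a_h^2\le C_0$.

Each level is finite and $\max|m_j|\to\infty$. So the highest level $h$
occurring in a family tends to infinity along the sequence. Let
$J'\subset J$ index the points of this level. If $j\notin J'$, then either
$m_j\in Y_0$ or $m_j$ has level less than $h$. In both cases the component
$qt-y$ of $P_t(m_j)$ has norm at most $Cq_{h-1}R_h$. Since $\#J\le C$ and
$\sum_Jw_jP_t(m_j)$ is bounded,
\begin{equation*}
\Big|\sum_{j\in J'}w_j(q_ht-y_j)\Big|\le Cq_{h-1}R_h ,
\end{equation*}
where $y_j$ is the $y$-coordinate of $m_j$. Let $t'$ be the average of the
points $y_j/q_h$, for $j\in J'$, with weights $w_j$. Then $t'\in K_h$ by
Lemma~\ref{lem:levels} and convexity. By \eqref{eq:large},
\begin{equation*}
|t-t'|\le\frac{Cq_{h-1}R_h}{q_h}\le\frac{CR_h}{b_h}\le\frac{C}{h\,n_h}.
\end{equation*}
So $t\in2K_h$ once $h$ is large. This happens for infinitely many $h$, and
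their labels $a_h$ are bounded. By Lemma~\ref{lem:cubes}, $t\notin S$.
\qed

\end{document}
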